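\documentclass[cleveref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\dF}{d_\mathrm{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\Test}{\textnormal{\textsc{Test}}}

\title{A Polynomial Trade-Off for Approximating the Fr\'echet Distance with Near-Linearly Many Distance Evaluations}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{The Fr\'echet Distance with Near-Linearly Many Distance Evaluations}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
Consider two sequences of at most $n$ points in a metric space that is accessible only through a distance oracle.
Their discrete Fr\'echet distance can be $(3+\eps)$-approximated with $\tilde O(n^{5/3})$ oracle calls [van der Horst and Ophelders, 2026].
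In Euclidean space of fixed dimension, $O(n^{1+\eps})$ time suffices for a factor that is doubly exponential in $1/\eps$ [Huang, Wang, and Zhang, 2026].

We show that in every metric space, $O(n^{1+\eps})$ oracle calls suffice for a factor that is \emph{polynomial} in $1/\eps$, namely $O(\eps^{-5})$.
Given a threshold $\delta$, our randomized algorithm spends $O(n^{1+\eps})$ time to give each vertex a short list of labels.
Two vertices share a label if some matching of cost at most $\delta$ pairs them, and only if their distance is $O(\eps^{-5}\delta)$.
Searching for a matching among these pairs needs no further oracle calls, but we do not achieve near-linear time for this search.
If a call takes $T_D$ time, we obtain an $O(\eps^{-6})$-approximation in $O(T_D\cdot n^{1+\eps}+n^{5/3+\eps})$ total time.
\end{abstract}

\section{Introduction}

The Fr\'echet distance compares two paths by the largest distance that occurs in the best order-preserving matching between them.
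Its definition needs only a metric.
The vertices may be locations, but also images, strings, or probability distributions.
For such data, evaluating the metric is the expensive operation, and it is natural to ask how many evaluations are needed.

For paths with $n$ and $m\leq n$ vertices, the classical algorithms~\cite{AG95,EM94} inspect all $nm$ pairs.
Reductions from orthogonal vectors indicate that strongly-subquadratic time is out of reach for exact algorithms~\cite{Bri14}, and for approximation factors below $3$~\cite{BOS19}.
Cheng, Huang, and Zhang~\cite{CHZ25} obtained the first constant factor in strongly-subquadratic time, and Liu and Wang~\cite{LW26} improved their bounds.
Van der Horst and Ophelders~\cite{HO26} reached the factor $3+\eps$ in $\tilde O(nm^{2/3})$ time, in any metric space given by an oracle.
They asked how the best exponent $\xi_\alpha$ in the running time depends on the approximation factor $\alpha$.

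Two answers followed for Euclidean space of fixed dimension.
Katz~\cite{Katz26} obtained the factor $2^{O(1/\eps)}$ in $\tilde O(n^{3/2+\eps})$ time for the discrete distance.
Huang, Wang, and Zhang~\cite{HWZ26} obtained $O(n^{1+\eps})$ time, with a factor of $\exp(\exp(O(\eps^{-1}\log(2/\eps))))$.
Both algorithms work in rounds, in which the approximate matchings of one round serve as input to the next.
Every round therefore multiplies the error.

\begin{table}[b]
\centering
\caption{\label{tab:results}Deciders for the discrete Fr\'echet distance of two paths with at most $n$ vertices, for fixed~$\eps$.}
\begin{tabular}{l|l|l|l|l}
Evaluations & Other time & Apx.\ factor & Space & Reference\\
\hline\rule{0pt}{2.6ex}%
$O(n^2)$ & same & $1$ & any metric & \cite{EM94}\\
$\tilde O(n^{5/3})$ & same & $3$ & any metric & \cite{HO26}\\
$\tilde O(n^{3/2+\eps})$ & same & $2^{O(1/\eps)}$ & $\R^{O(1)}$ & \cite{Katz26}\\
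$O(n^{1+\eps})$ & same & $\exp(\exp(\tilde O(1/\eps)))$ & $\R^{O(1)}$ & \cite{HWZ26}\\
\hline\rule{0pt}{2.6ex}%
$O(n^{1+\eps})$ & $O(n^{2+\eps})$ & $O(\eps^{-5})$ & any metric & \cref{cor:decider}\\
$O(n^{1+\eps})$ & $O(n^{5/3+\eps})$ & $O(\eps^{-6})$ & any metric & \cref{lem:fast}
\end{tabular}
\end{table}

\subparagraph*{Results.}
We prove that, measured in distance evaluations, the trade-off is polynomial.
In any metric space, $O(n^{1+\eps})$ evaluations suffice to approximate the discrete Fr\'echet distance within a factor $O(\eps^{-5})$; see \cref{tab:results} and \cref{thm:approx}.
In other words, the analogue of $\xi_\alpha$ that counts evaluations is at most $1+O(\alpha^{-1/5})$.

The main result, \cref{thm:labeling}, is stronger.
In $O(n^{1+\eps})$ time, it computes a compact description of a set of $O(\eps^{-5}\delta)$-close pairs that contains \emph{every} matching of cost at most $\delta$.
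It thus applies also when matchings must satisfy side constraints, such as speed limits.
The restriction to pairs on a matching is necessary: if all distances are equal except for one that is much smaller, finding the close pair takes $\Omega(nm)$ evaluations.

We fall short of a polynomial bound on $\xi_\alpha$ itself.
The final search for a matching uses no evaluations, but it takes $O(n^{1+\eps}m^{2/3})$ time.
It is dominated by the evaluations only if these take $\Omega(m^{2/3})$ time each.
Also, we treat only the discrete distance.

\subparagraph*{Approach.}
We never compose approximate matchings.
In \cref{sec:decider} we define a graded notion of a vertex being \emph{covered} by a block of one of the paths.
The grade changes by at most one along a matched pair, and it can be computed up to an additive error of one, directly from the input.
Descending a hierarchy of blocks therefore adds errors instead of multiplying them.
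For this to work, no vertex may be matched to many others.
In \cref{sec:balancing} we enforce this for both paths at once, without knowing the matching.

Our test for being covered uses the greedy scan of Blank~\cite{Blank26} and of the surrogates of~\cite{HO26}, applied recursively as in~\cite{HWZ26,Katz26}.
We select blocks by random shifts, as in the graph decompositions of Linial and Saks~\cite{LS93} and of Miller, Peng, and Xu~\cite{MPX13}.
The balancing step uses a variant of Gross's rendezvous value~\cite{Gross64}, which we estimate with the algorithm of Grigoriadis and Khachiyan~\cite{GK95}.

\section{Input assumptions}
\label{sec:input}

Let $\sigma$ and $\tau$ be sequences of $n$ and $m\leq n$ points in a metric space $(M,d)$, where $n\geq 4$.
We refer to their vertices by their \emph{positions}, numbered from $1$, and we treat positions of different paths as distinct.
For positions $x$ and $y$, we write $d(x,y)$ for the distance between their points.
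A \emph{distance oracle} reports $d(x,y)$ for any two positions, on the same path or not, in $T_D=\Omega(1)$ time.
An \emph{interval} is a non-empty set of consecutive positions of one path.
We write $N(x,r)$ for the interval of positions $x'$ on the path of $x$ with $|x'-x|\leq r$.

\subparagraph*{Matchings.}
A \emph{matching} $\pi$ is a sequence of pairs of positions from $(1,1)$ to $(n,m)$, in which each step increases one or both coordinates by one.
The two positions of a pair are \emph{partners}.
If all partners are within distance $\delta$, then $\pi$ is a \emph{$\delta$-matching}.
The Fr\'echet distance $\dF(\sigma,\tau)$ is the least $\delta$ that admits a $\delta$-matching.
For an interval $I$ of either path, the partners of its positions form an interval $\pi(I)$ of the other path.
We call $\pi$ \emph{$\lambda$-balanced} if every position has at most $\lambda$ partners.
Given $\delta>0$, an \emph{$\alpha$-approximate decider} correctly reports either $\dF(\sigma,\tau)\leq\alpha\delta$ or $\dF(\sigma,\tau)>\delta$.

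\begin{definition}\label{def:labeling}
An \emph{$(\alpha,\delta)$-labeling} assigns to every position $x$ of $\sigma$ and $\tau$ a set $\lab(x)$ of positions of $\tau$, such that
\begin{enumerate}
\item $d(x,c)\leq\alpha\delta$ for all $c\in\lab(x)$, and
\item $\lab(x)\cap\lab(y)\neq\emptyset$ whenever $x$ and $y$ are partners in some $\delta$-matching.
\end{enumerate}
\end{definition}

A \emph{step} is an oracle call or an elementary operation.
Bounds on steps and time hold in expectation.
Correctness holds \emph{with high probability}, meaning at least $1-n^{-c}$ for any desired constant $c$.
When $\eps$ is fixed, the constants in running times may depend on it.
The constants in approximation factors are absolute.

\section{Balancing the paths}
\label{sec:balancing}

In this section we prove the following.

\begin{theorem}\label{thm:balancing}
Let $\delta>0$, let $h\geq1$ be an integer, and let $\lambda=6\cdot2^h\lceil n^{1/h}\rceil$.
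In $n(\log n)^{O(h)}$ steps we can partition $\sigma$ and $\tau$ into intervals, called \emph{segments}, such that with high probability
\begin{enumerate}
\item every segment has diameter at most $6h\delta$, and
\item for every $\delta$-matching $\pi$ and every segment $X$, the interval $\pi(X)$ meets at most $\lambda$ segments.
\end{enumerate}
\end{theorem}

We scale the metric so that $\delta=1$.
We will build families $\F_0,\dots,\F_h$ of intervals on each path, such that a $1$-matching sends each member of $\F_i$ into a member of $\F_{i+1}$.
The intervals of diameter at most $2i$ have this property.
However, the usual estimate of a diameter from linearly many evaluations is accurate only within a factor $2$, and $h$ such estimates would lose a factor $2^h$.
We use a different quantity, which can be estimated with additive error.

\subsection{Fractional radii}

Let $\bar d=\min\{d,6h+1\}$, which also satisfies the triangle inequality.
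For intervals $I\subseteq A$, define
\[
\rad(I\mid A)=\min_{\nu}\ \max_{x\in I}\ \sum_{c\in A}\nu(c)\,\bar d(x,c),
\]
where $\nu$ ranges over the probability distributions on $A$.

\begin{lemma}\label{lem:radius}
Let $I\subseteq A$ be intervals.
\begin{enumerate}
\item Shrinking $I$ or enlarging $A$ does not increase $\rad(I\mid A)$.
\item For every $1$-matching $\pi$, we have $\rad(\pi(I)\mid\pi(A))\leq\rad(I\mid A)+2$.
\item If $\rad(I\mid A)\leq3h$, then $I$ has diameter at most $6h$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is immediate.
Let $\nu$ be optimal for $I$ and $A$.
For the second claim, move the mass of each $c\in A$ to a partner $c'$ of $c$.
Every $x'\in\pi(I)$ has a partner $x\in I$, and $\bar d(x',c')\leq\bar d(x,c)+2$.
For the third, let $x,x'\in I$.
Averaging $\bar d(x,x')\leq\bar d(x,c)+\bar d(x',c)$ over $\nu$ gives $\bar d(x,x')\leq6h$, and so $d(x,x')\leq6h$.
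\end{proof}

The number $\rad(I\mid A)$ is the value of a matrix game.
For an $a\times b$ game with entries in $[-1,1]$, Grigoriadis and Khachiyan~\cite{GK95} compute a pair of $\eta$-optimal mixed strategies in $O(\eta^{-2}(a+b)\log(a+b))$ expected time.
The expected payoff of this pair is within $\eta$ of the value.
By Hoeffding's inequality, $O(\eta^{-2}\log(1/\beta))$ sampled entries estimate this payoff within $\eta$, except with probability $\beta$.
We divide the entries by $6h+1$ and take $\eta=1/(5(6h+1))$.
Thus we can \emph{estimate} $\rad(I\mid A)$ with additive error below $1/2$ in $O(|A|\,h^2\log(n/\beta))$ steps.

Our algorithm makes $n(\log n)^{O(h)}$ estimates.
We choose $\beta$ with $\log(1/\beta)=O(h\log n)$ so that with high probability all of them are accurate, and we assume this from now on.

\begin{lemma}\label{lem:shrink}
Let $0\leq i<h$, let $A$ be an interval, and let $p\in A$.
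With $O(2^i\log n)$ estimates we can compute an interval $A'$ with $p\in A'\subseteq A$ such that
\begin{enumerate}
\item $A'$ is given as a union of at most $2^{i+1}$ intervals $I$ with $\rad(I\mid A)\leq3i+3$, and
\item $A'$ contains every interval $B$ with $p\in B\subseteq A$ that is a union of at most $2^i$ intervals $I$ with $\rad(I\mid A)\leq3i+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We describe the extension to the right of $p$; the extension to the left is symmetric.
Set $a=p$ and perform up to $2^i$ rounds, stopping when $a\notin A$.
In each round, we find a position $b\geq a$ in $A$ such that $\rad([a,b]\mid A)\leq3i+3$, and either $b=\max A$ or $\rad([a,b+1]\mid A)>3i+2$.
Since $\rad([a,a]\mid A)=0$, a binary search that compares estimates to $3i+5/2$ finds such a $b$.
We add $[a,b]$ to $A'$ and set $a=b+1$.

The first claim holds by construction.
For the second, suppose a round starts at $a\in B$, and let $I$ be one of the intervals forming $B$ that contains $a$.
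If $b<\max I$, then $[a,b+1]\subseteq I$, which contradicts \cref{lem:radius}(1).
So the round passes the end of $I$.
After $2^i$ rounds we have passed the end of $B$.
\end{proof}

\subsection{Towers}

To use \cref{lem:radius}(2) on the other path, we must search for a distribution on $\pi(A)$.
This is too expensive if $\pi(A)$ is much longer than $\pi(I)$.
We therefore keep a long chain of nested intervals.
Whatever the matching is, many consecutive ones have images of similar length.

\begin{definition}
Let $\Gamma=\lfloor\log_2n\rfloor+1$, and let $H_i=2\Gamma^{h-i}$ for $0\leq i\leq h$.
An \emph{$i$-tower} is a sequence of intervals $A_1\supseteq\dots\supseteq A_{H_i}$ in which each $A_{t+1}$ is a union of at most $2^i$ intervals $I$ with $\rad(I\mid A_t)\leq3i$.
Its \emph{core} is $A_{H_i}$.
\end{definition}

\begin{lemma}\label{lem:families}
In $n(\log n)^{O(h)}$ steps we can compute families $\F_0,\dots,\F_h$ of intervals of $\sigma$ and $\tau$ such that
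\begin{enumerate}
\item every position lies in a member of $\F_i$, and every member of $\F_i$ is the core of an $i$-tower, and
\item for every $1$-matching $\pi$, every $i<h$, and every $B\in\F_i$, some member of $\F_{i+1}$ contains $\pi(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\F_0$ consist of all singletons.
Each is the core of a constant tower.
To construct $\F_{i+1}$, consider every $e\in\{0,\dots,\Gamma-1\}$ and every position $p$ of either path that is a multiple of $2^e$.
Set $A_1=N(p,2^{e+1})$, and obtain $A_{t+1}$ by applying \cref{lem:shrink} to $i$, $A_t$, and $p$.
Then $A_1,\dots,A_{H_{i+1}}$ is an $(i+1)$-tower, and we add its core to $\F_{i+1}$.
The core contains $p$, so the choice $e=0$ covers all positions.

For each $i$ and $e$, the intervals $A_1$ have total length $O(n)$.
For each of them we make $O(H_{i+1}2^i\log n)$ estimates, at $O(|A_1|\,h^3\log n)$ steps each.
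This sums to $n(\log n)^{O(h)}$.

For the second claim, take an $i$-tower with core $B$ and apply $\pi$ to its $H_i$ intervals.
The images are nested, and the rounded-down binary logarithms of their lengths take at most $\Gamma$ values.
Hence some $H_i/\Gamma=H_{i+1}$ consecutive images $B_1\supseteq\dots\supseteq B_{H_{i+1}}$ all have lengths in $[2^e,2^{e+1})$ for one $e$.
The last of them contains a multiple $p$ of $2^e$.

Let $A_1,A_2,\dots$ be the tower computed for $e$ and $p$.
We show by induction that $B_t\subseteq A_t$.
This holds for $t=1$, since $p\in B_1$ and $|B_1|<2^{e+1}$.
Suppose it holds for $t$.
By \cref{lem:radius}(1) and (2), $B_{t+1}$ is a union of at most $2^i$ intervals $I$ with
$\rad(I\mid A_t)\leq\rad(I\mid B_t)\leq3i+2$.
As $p\in B_{t+1}\subseteq A_t$, \cref{lem:shrink}(2) gives $B_{t+1}\subseteq A_{t+1}$.
We conclude that $\pi(B)\subseteq B_{H_{i+1}}\subseteq A_{H_{i+1}}\in\F_{i+1}$.
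\end{proof}

\subsection{From towers to segments}

We now combine the families into one notion of length, which every $1$-matching roughly preserves.

\begin{proof}[Proof of \cref{thm:balancing}]
For each $i$, we greedily partition each path into \emph{$i$-parts}.
The part that starts at position $a$ ends at the largest right endpoint of a member of $\F_i$ containing $a$.
Let $S_i$ be the set of first positions of $i$-parts.
Every $i$-part lies in a member of $\F_i$.
Every member of $\F_i$ contains at most one position of $S_i$, because a part that starts inside it reaches at least its end.

Let $\pi$ be a $1$-matching and let $X$ be an interval.
It meets at most $|X\cap S_i|+1$ of the $i$-parts.
For $i<h$, the image of each of these lies in a member of $\F_{i+1}$ by \cref{lem:families}.
Therefore
\[
|\pi(X)\cap S_{i+1}|\leq|X\cap S_i|+1.
\]
Let $\Lambda=\lceil n^{1/h}\rceil\geq2$, and define the \emph{weight} $w(X)=\sum_{i=0}^h\Lambda^{i-h}|X\cap S_i|$.
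Then
\begin{equation}\label{eq:weight}
w(\pi(X))\leq n\Lambda^{-h}+\sum_{i=0}^{h-1}\Lambda^{i+1-h}\bigl(|X\cap S_i|+1\bigr)\leq\Lambda\,w(X)+3.
\end{equation}

Partition each path into \emph{groups}, the maximal intervals on which $x\mapsto\lfloor w([1,x])\rfloor$ is constant.
An interval $Y$ meets at most $w(Y)+2$ groups.
A single position has weight less than $2$, and the positions of a group other than the first have total weight less than $1$.
So a group has weight less than $3$.
Positions of $S_h$ have weight at least $1$, so only the first position of a group can be in $S_h$.
Hence each group lies in one $h$-part, and thus in the core of an $h$-tower.
Since $H_h=2$, this core is given as a union of at most $2^h$ intervals, each of diameter at most $6h$ by \cref{lem:radius}(3).
We cut the group accordingly into at most $2^h$ segments.

A segment $X$ has weight less than $3$.
By \eqref{eq:weight}, $\pi(X)$ meets at most $3\Lambda+5\leq6\Lambda$ groups, and so at most $6\cdot2^h\Lambda=\lambda$ segments.
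The number of steps is dominated by \cref{lem:families}.
\end{proof}

\section{An approximate decider}
\label{sec:decider}

Fix an integer $k\geq1$ and set
\[
\Delta=5k,\qquad J=k(\Delta+1)+2,\qquad h=kJ.
\]
We apply \cref{thm:balancing} and keep only the first vertex of each segment.
Call the resulting paths $\sigma'$ and $\tau'$.
A $\delta$-matching of $\sigma$ and $\tau$ induces a matching of $\sigma'$ and $\tau'$, in which two segments are partners if they contain partners.
The induced matching is a $\lambda$-balanced $u$-matching for $u=(12h+1)\delta$.

Until the proof of \cref{thm:labeling}, positions are those of $\sigma'$ and $\tau'$, and ``partners'' refers to an arbitrary fixed $\lambda$-balanced $u$-matching.
The algorithm does not depend on this matching, and its cost does not depend on whether one exists.
Let
\[
\kappa=2\lambda\qquad\text{and}\qquad g=\kappa^J.
\]
Since $h=kJ=O(k^3)$, we have $n^{1/k}\leq g\leq2^{O(k^5)}n^{1/k}$.
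Let $L$ be the least integer with $g^L\geq n$, so that $1\leq L\leq k$.

\subsection{Nested covers}

For $0\leq\ell\leq L$, cut $\tau'$ into \emph{level-$\ell$ blocks} of $g^\ell$ consecutive positions, where the last block may be shorter.
There is one block at level $L$, the \emph{root}.
The \emph{children} of a block $K$ at level $\ell\geq1$ are the level-$(\ell-1)$ blocks that lie in $K$ or in a level-$\ell$ block adjacent to $K$.
There are at most $3g$ of them, and we order them along $\tau'$.
For $\ell\geq1$ and $0\leq j\leq J$, let $r_{\ell,j}=g^\ell/\kappa^j$.
This is an integer, and it is at least $g^{\ell-1}$.

\begin{definition}\label{def:cover}
For a block $K$ and a \emph{grade} $j\in\{0,\dots,J\}$, the \emph{cover} $C_j(K)$ is the following set of positions of $\sigma'$ and $\tau'$.
\begin{itemize}
\item If $K=\{c\}$ is at level $0$, then $x\in C_j(K)$ if and only if $d(x,c)\leq ju$.
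\item If $K$ is at level $\ell\geq1$, then $x\in C_j(K)$ if and only if there is a non-decreasing map $f$ from $N(x,r_{\ell,j})$ to the children of $K$ with $x'\in C_j(f(x'))$ for all $x'$.
We call $f$ a \emph{witness}.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cover}
Let $K$ be a block at level $\ell$.
\begin{enumerate}
\item Every position in $K$ belongs to $C_0(K)$.
\item If $\ell\geq1$ and $x\in C_j(K)$, then $x\in C_j(K')$ for some child $K'$ of $K$.
\item If $j<J$ and $y\in C_j(K)$, then every partner $x$ of $y$ belongs to $C_{j+1}(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The second claim holds with $K'=f(x)$.
We prove the others by induction on $\ell$.
For $\ell=0$ they follow from $d(c,c)=0$ and the triangle inequality.

Let $\ell\geq1$.
If $y\in K$, then $N(y,g^\ell)$ lies in the union of the children of $K$.
Mapping each position to the child containing it gives a witness of grade $0$.

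For the third claim, let $f$ be a witness for $y$ and write $r=r_{\ell,j+1}\geq1$.
For $x'\in N(x,r)$, let $y(x')$ be the first partner of $x'$.
The positions from $x$ to $x'$ have at most $\lambda(r+1)\leq\kappa r=r_{\ell,j}$ partners in total.
These partners form an interval that contains both $y$ and $y(x')$.
So $y(x')\in N(y,r_{\ell,j})$, and the map $x'\mapsto f(y(x'))$ is defined and non-decreasing.
By induction, $x'\in C_{j+1}(f(y(x')))$, so this map is a witness for $x$.
\end{proof}

The third claim holds whichever path $y$ belongs to, and we will need both directions.
Define the \emph{depth} $\dep(x,K)$ as the least $j<J$ with $x\in C_j(K)$, or as $J$ if there is none.
Then
\begin{equation}\label{eq:lipschitz}
|\dep(x,K)-\dep(y,K)|\leq1\qquad\text{for all partners $x$ and $y$.}
\end{equation}

\subsection{Testing membership in a cover}

Let $t_{0,j}=1$, and let $t_{\ell,j}=r_{\ell,j+1}$ for $\ell\geq1$.
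The next lemma loses one grade in total, however many levels its recursion has.

\begin{lemma}\label{lem:test}
Let $K$ be a block at level $\ell$, let $0\leq j<J$, and let $X$ be an interval with $|X|\leq t_{\ell,j}$.
There is a deterministic procedure $\Test(X,K,j)$ that takes $O((6g)^\ell)$ steps and has the following properties.
\begin{enumerate}
\item If $X\cap C_j(K)\neq\emptyset$, then it accepts.
\item If it accepts, then $X\subseteq C_{j+1}(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\ell=0$ we have $X=\{x\}$ and $K=\{c\}$, and we accept if $d(x,c)\leq ju$.

For $\ell\geq1$, write $t=t_{\ell,j}$ and let $Y=\bigcup_{x\in X}N(x,t)$.
Then $|Y|\leq3t$, and as $\kappa\geq 2$, every $x\in X$ satisfies
\begin{equation}\label{eq:sandwich}
N(x,r_{\ell,j+1})\subseteq Y\subseteq N(x,r_{\ell,j}).
\end{equation}
Since $t\leq g\cdot t_{\ell-1,j}$, we can cut $Y$ into at most $3g$ intervals of length at most $t_{\ell-1,j}$.
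We process these from left to right, keeping a pointer $K'$ that starts at the first child of $K$.
For the current interval $Z$, we call $\Test(Z,K',j)$.
If the call accepts, we assign $K'$ to $Z$ and move to the next interval.
Otherwise, we move $K'$ to the next child.
We accept if all intervals are assigned, and reject if the children run out.
At most $6g$ calls are made, which gives the bound on the steps.

Suppose $x\in X\cap C_j(K)$ has witness $f$.
By \eqref{eq:sandwich}, $f$ is defined on all of $Y$.
By induction, $\Test(Z,f(\min Z),j)$ accepts for every interval $Z$.
Since $f$ is non-decreasing, the pointer never passes $f(\min Z)$ before $Z$ is assigned.
So we accept.

Suppose we accept.
By induction, $Z\subseteq C_{j+1}(K')$ whenever $K'$ is assigned to $Z$, and the assignment is non-decreasing.
By \eqref{eq:sandwich}, it restricts to a witness of grade $j+1$ for every $x\in X$.
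\end{proof}

Cut both paths into \emph{level-$\ell$ tiles} of $g^{\max\{\ell-1,0\}}$ consecutive positions, where the last tile may be shorter.
Every level-$(\ell-1)$ tile lies in one level-$\ell$ tile.
A level-$\ell$ tile has length at most $t_{\ell,j}$ for all $j<J$.
For a tile $X$ and a block $K$ at the same level, let $\varphi(X,K)$ be the least $j<J$ for which $\Test(X,K,j)$ accepts, or $J$ if there is none.
\Cref{lem:test} gives
\begin{equation}\label{eq:phi}
\varphi(X,K)\leq\dep(x,K)\leq\varphi(X,K)+1\qquad\text{for all $x\in X$.}
\end{equation}
Together with \eqref{eq:lipschitz}, this implies
\begin{equation}\label{eq:two}
|\varphi(X,K)-\varphi(Y,K)|\leq2\qquad\text{if a position of $X$ has a partner in $Y$.}
\end{equation}

\subsection{Selecting blocks}

Each tile will keep a few blocks of its level, such that partners keep a common block of small depth.
Let $p=(3g)^{-1/\Delta}$.
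A \emph{shift} is a random integer $s\in\{0,\dots,\Delta\}$ with $\Pr[s\geq t]=p^t$ for $0\leq t\leq\Delta$.
The following is a version of the standard bound for such shifts~\cite{LS93,MPX13}.

\begin{lemma}\label{lem:shifts}
Let $a_1,\dots,a_q$ be integers, where $q\leq3g$, and let $s_1,\dots,s_q$ be independent shifts.
Call $i$ \emph{selected} if $a_i-s_i\leq\min_{i'}(a_{i'}-s_{i'})+4$.
The expected number of selected indices is at most $2(3g)^{1/k}$.
\end{lemma}
\begin{proof}
We may assume $q\geq2$.
Fix $i$, condition on all other shifts, and let $t=a_i-4-\min_{i'\neq i}(a_{i'}-s_{i'})$.
Then $i$ is selected if and only if $s_i\geq t$, and $i$ is the unique minimizer if and only if $s_i\geq t+5$.
If $t+5\leq\Delta$, then $\Pr[s_i\geq t]\leq p^{-5}\Pr[s_i\geq t+5]$.
Otherwise, $\Pr[s_i\geq t]\leq p^{\Delta-4}=p^{-4}/(3g)$.
Therefore
\[
\Pr[\text{$i$ is selected}]\leq p^{-5}\Pr[\text{$i$ is the unique minimizer}]+p^{-4}/(3g).
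\]
Summing over $i$ gives at most $2p^{-5}=2(3g)^{1/k}$.
\end{proof}

We draw an independent shift $s(K,K')$ for every block $K$ and every child $K'$ of $K$.
The \emph{list} of each level-$L$ tile consists of the root.
For $\ell=L,\dots,1$, we construct the list of each level-$(\ell-1)$ tile $X'$ from the list of the level-$\ell$ tile $X\supseteq X'$.
For each block $K$ in the list of $X$, we compute the \emph{scores} $\varphi(X',K')-s(K,K')$ of all children $K'$ of $K$.
We add to the list of $X'$ those children whose score exceeds the least of these scores by at most~$4$.

\begin{lemma}\label{lem:cost}
Every list has expected size at most $3\cdot2^kg$.
All lists can be computed in $2^{O(k)}ng^3$ steps.
\end{lemma}
\begin{proof}
The values of $\varphi$ do not depend on the shifts.
The lists at level $\ell$ depend only on the shifts drawn for blocks at higher levels.
So by \cref{lem:shifts}, the expected size of a list grows by a factor of at most $2(3g)^{1/k}$ per level.
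Since $L\leq k$, the first claim follows.

At level $\ell<L$ there are $O(ng^{1-\ell})$ tiles.
For each tile and each block in the list above it, we make at most $3gJ$ calls to $\Test$, at $O((6g)^\ell)$ steps each.
Summing over the levels gives $2^{O(k)}ng^3$ steps.
\end{proof}

\begin{lemma}\label{lem:common}
Let $x$ on $\sigma'$ and $y$ on $\tau'$ be partners.
The lists of the level-$0$ tiles $\{x\}$ and $\{y\}$ share a block $\{c\}$ with $d(x,c)\leq Ju$ and $d(y,c)\leq Ju$.
\end{lemma}
\begin{proof}
We show for $\ell=L,\dots,0$ that the lists of the level-$\ell$ tiles of $x$ and $y$ share a block $K$ with
\[
\dep(y,K)\leq(L-\ell)(\Delta+1).
\]
For $\ell=L$, the root has this property by \cref{lem:cover}(1).

Suppose $K$ has it at level $\ell\geq1$, and let $X$ and $Y$ be the level-$(\ell-1)$ tiles of $x$ and $y$.
Since $\dep(y,K)<J$, \cref{lem:cover}(2) and \eqref{eq:phi} give a child $K'$ with $\varphi(Y,K')\leq\dep(y,K)$.
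Let $K^*$ be a child of $K$ with the least score for $Y$.
It is added to the list of $Y$.
As shifts lie between $0$ and $\Delta$, we obtain
\[
\dep(y,K^*)\leq\varphi(Y,K^*)+1\leq\varphi(Y,K')+\Delta+1\leq\dep(y,K)+\Delta+1.
\]
By \eqref{eq:two}, the scores of any child for $X$ and for $Y$ differ by at most $2$.
So the score of $K^*$ for $X$ is within $4$ of the least score for $X$, and $K^*$ is added to the list of $X$ as well.

At level $0$, we obtain a common block $\{c\}$ with $\dep(y,\{c\})\leq J-2$.
By \eqref{eq:lipschitz}, $\dep(x,\{c\})\leq J-1$.
Both depths are less than $J$, so both distances are at most $Ju$.
\end{proof}

\subsection{Assembling the labeling}

\begin{theorem}\label{thm:labeling}
Let $\sigma$ and $\tau$ be discrete paths with at most $n$ vertices in a metric space, let $\delta>0$, and let $k\geq1$ be an integer.
In
\[
2^{O(k^5)}\,n^{1+3/k}+n(\log n)^{O(k^3)}
\]
steps we can compute sets $\lab(x)$, each of expected size $2^{O(k^5)}n^{1/k}$, that with high probability form an $(O(k^5),\delta)$-labeling.
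\end{theorem}
\begin{proof}
For a position $x$ of $\sigma$ or $\tau$, let $\hat x$ be the first vertex of its segment, viewed as a position of $\sigma'$ or $\tau'$.
Let $\lab(x)$ consist of all $c$ such that $\{c\}$ is in the level-$0$ list of $\{\hat x\}$ and $d(\hat x,c)\leq Ju$.
The bounds on size and steps follow from \cref{thm:balancing,lem:cost}.

Assume that \cref{thm:balancing} succeeds.
Then every $c\in\lab(x)$ satisfies $d(x,c)\leq6h\delta+Ju=O(k^5)\delta$.
If $x$ and $y$ are partners in a $\delta$-matching, then $\hat x$ and $\hat y$ are partners in a $\lambda$-balanced $u$-matching.
\Cref{lem:common} holds for every such matching and every outcome of the shifts, and it gives a common label.
\end{proof}

Call a pair of positions of $\sigma$ and $\tau$ \emph{marked} if they share a label.
Every $\delta$-matching consists of marked pairs, and every matching that consists of marked pairs has cost $O(k^5)\delta$.
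By storing for each label the positions of $\tau$ that carry it, we can list the marked pairs in $O(m\sum_x|\lab(x)|)$ time.
The dynamic program of Eiter and Mannila~\cite{EM94} then finds a matching among them, if there is one, in $O(nm)$ time.
Taking $k=\lceil4/\eps\rceil$ gives:

\begin{corollary}\label{cor:decider}
For every fixed $\eps\in(0,1]$, there is an $O(\eps^{-5})$-approximate decider that is correct with high probability, and uses $O(n^{1+\eps})$ oracle calls and $O(n^{1+\eps}m)$ further time.
\end{corollary}

\section{Approximating the Fr\'echet distance}
\label{sec:optimization}

We first make the oracle-free part of the decider strongly subquadratic.
For this we turn the labeling into a metric that is cheap to evaluate, and we use two known results.
\begin{itemize}
\item Matou\v{s}ek~\cite{Mat96} showed that an $N$-point metric $\rho$ has a map $\Phi$ into $\R^D$, with $D=O(kN^{1/k}\log N)$, such that $\rho(v,w)/(2k-1)\leq\|\Phi(v)-\Phi(w)\|_\infty\leq\rho(v,w)$.
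Each coordinate is the distance to a random subset, and the construction succeeds with high probability.
\item Van der Horst and Ophelders~\cite[Section~5]{HO26} gave a $3$-approximate decider for any metric space.
For discrete paths it takes $O(T\cdot nm^{2/3}\log n)$ time if a distance can be evaluated in time $T$.
\end{itemize}

\begin{lemma}\label{lem:fast}
For every fixed $\eps\in(0,1]$, there is an $O(\eps^{-6})$-approximate decider that is correct with high probability, and uses $O(n^{1+\eps})$ oracle calls and $O(n^{1+\eps}m^{2/3})$ further time.
\end{lemma}
\begin{proof}
Apply \cref{thm:labeling} with $k=\lceil4/\eps\rceil$, and let $\alpha=O(k^5)$ be the resulting factor.
Let $G$ be the graph on all positions that joins each position to its labels.
Let $\rho$ be the hop distance in $G$, truncated at $12k$.
We compute $\Phi$ for $\rho$ with one breadth-first search per coordinate, in $O(n^{1+2/k}\log n)$ time.
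We then run the $3$-approximate decider on $\Phi(\sigma)$ and $\Phi(\tau)$ with threshold~$2$, in $O(n^{1+1/k}m^{2/3}\log^2n)$ time.

If $\dF(\sigma,\tau)\leq\delta$, then all partners in some matching share a label, so their images are within distance $2$.
Hence a negative answer implies $\dF(\sigma,\tau)>\delta$.
A positive answer implies that in some matching, the images of all partners are within distance $6$.
These partners have $\rho$-distance at most $6(2k-1)<12k$, so they are joined by fewer than $12k$ edges of $G$.
The ends of an edge are within distance $\alpha\delta$ in $M$, and so $\dF(\sigma,\tau)\leq12k\alpha\delta$.
\end{proof}

To search for the threshold, we use the over-estimate of~\cite[Section~6.2]{HO26}.
For discrete paths, it takes $O(n)$ steps and gives a value $\delta^+$ with $\dF(\sigma,\tau)\leq\delta^+\leq Cn\cdot\dF(\sigma,\tau)$, where $C$ is an absolute constant.

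\begin{theorem}\label{thm:approx}
Let $\sigma$ and $\tau$ be discrete paths with $n$ and $m\leq n$ vertices in a metric space, and fix $\eps\in(0,1]$.
With $O(n^{1+\eps})$ oracle calls, we can with high probability approximate $\dF(\sigma,\tau)$
\begin{itemize}
\item within a factor $O(\eps^{-5})$, using $O(n^{1+\eps}m)$ further time, or
\item within a factor $O(\eps^{-6})$, using $O(n^{1+\eps}m^{2/3})$ further time.
\end{itemize}
\end{theorem}
\begin{proof}
If $\delta^+=0$, we return $0$.
Otherwise, take the decider of \cref{cor:decider} or \cref{lem:fast} with parameter $\eps/2$, and let $\alpha$ be its factor.
Run it for $\delta=\delta^+/2^i$, where $0\leq i\leq\lceil\log_2(Cn)\rceil$.
With high probability all answers are correct.
One of these thresholds lies in $[\dF(\sigma,\tau),2\dF(\sigma,\tau)]$ and receives a positive answer.
So the least threshold $\delta$ with a positive answer satisfies $\dF(\sigma,\tau)\leq\alpha\delta\leq2\alpha\,\dF(\sigma,\tau)$, and we return $\alpha\delta$.
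\end{proof}

For example, a distance in $(\R^d,L_p)$ takes $O(d)$ time to evaluate.
The following bound is near-linear in the input size when $d\geq m^{2/3}$.

\begin{corollary}
For $1\leq p\leq\infty$ and fixed $\eps\in(0,1]$, the discrete Fr\'echet distance in $(\R^d,L_p)$ can with high probability be approximated within a factor $O(\eps^{-6})$ in $O(n^{1+\eps}(d+m^{2/3}))$ time.
The factor depends on neither $d$ nor $p$.
\end{corollary}

\section{Discussion}

Our algorithm shares the greedy search for surrogates with~\cite{HO26,HWZ26,Katz26}, but uses its outcome differently.
In those works, a surrogate replaces part of the input, and later computations inherit its error.
Here, the search only decides which blocks to examine next.
Each later test again compares vertices of the balanced paths, at a threshold that grows additively.
In return, being covered by a block does not imply a small Fr\'echet distance to it, because a witness may skip children.
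This is why the covers identify the relevant pairs but do not speed up the search for a matching.

It remains open whether $\xi_\alpha\leq1+\alpha^{-\Omega(1)}$ holds for the total running time.
By \cref{thm:approx}, no argument that only counts oracle calls can refute this.
We also leave open the continuous distance, where a long edge cannot be cut into few segments of small diameter.
Finally, we do not expect the exponent $5$ to be optimal: a factor $O(k^3)$ is lost in balancing and a factor $O(k^2)$ in selecting blocks.

\end{document}
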